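\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{One Bit at a Time: A Short Proof for Three-Way Online Correlated Selection}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Online algorithms}
\keywords{online correlated selection, multi-way OCS, negative correlation}
\nolinenumbers
\hideLIPIcs

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\E}{E}

\begin{document}
\maketitle

\begin{abstract}
A \emph{three-way online correlated selection (three-way OCS)} picks one element from each arriving triple, so that an element is less likely to be missed in successive appearances than under independent picks. Shin and An built one by feeding a two-way OCS into another. Their analysis compares distributions in a specially designed order and repeatedly rewrites the input.

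We prove their theorem, for the same algorithm and with the same constants, using neither device. Once we condition on the matching built by the first two-way OCS, convexity handles a single run of appearances, and an inequality about one fair bit separates different runs. The same inequality gives a half-page proof of a stronger bound for a direct rule that uses no two-way OCS.
\end{abstract}

\section{Introduction}

An algorithm for \emph{online correlated selection (OCS)} is shown a sequence of subsets of a ground set and must pick an element of each subset before seeing the next. Independent uniform picks from $k$ triples containing an element $u$ miss $u$ with probability $(2/3)^k$. A three-way OCS should do better when these triples include successive appearances of $u$.

Fahrbach, Huang, Tao, and Zadimoghaddam~\cite{fahrbach} introduced OCS for pairs in order to beat the ratio $1/2$ in edge-weighted online bipartite matching, and they asked whether larger subsets can be handled. Shin and An~\cite{shin} answered this for triples. Their algorithm lets two random elements of the triple compete in one two-way OCS, and the winner meets the third element in another.

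The analysis in~\cite{shin} has two substantial parts. For one run of successive appearances, it introduces \emph{central dominance}, proves a mass-transfer lemma for this order, and passes through a chain of intermediate distributions. For several runs, it inserts dummy pairs into the input to remove two types of \emph{violations}, and then deletes edges of an auxiliary graph until the runs are independent. We replace each part by a few lines.

In Section~\ref{sec:single} we consider one run and condition on the matching that the first OCS builds between its pairs. A matched edge inside the run replaces two fair coins by their mean. The guarantee of the second OCS is a convex function, so we may ignore all such edges but one. We look for that edge only among those created by $u$ itself. Whether one exists is then decided by the random choices made within the run.

In Section~\ref{sec:general} we consider several runs. Given the matching, a coin that affects two runs helps one exactly when it hurts the other. Averaging over the coins one at a time therefore bounds the expected product by the product of the expectations. The bounds from Section~\ref{sec:single} are already independent, and the theorem follows.

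\begin{theorem}[Shin and An~\cite{shin}, simplified]\label{thm:main}
Fix an element $u$ and $m$ disjoint consecutive subsequences of triples containing $u$, of lengths $k_1,\ldots,k_m$. The Shin--An algorithm misses $u$ in all of them with probability at most
\[
\prod_{i=1}^m \left(\frac23\right)^{k_i}(1-\delta_1)^{\max(k_i-1,0)}(1-\delta_2)^{\max(k_i-2,0)},
\]
where $\delta_1=0.0309587$ and $\delta_2=0.0165525$.
\end{theorem}

We also prove the sharper form $\prod_i\eta(k_i)$ given in~\cite{shin}. Finally, a reader who only wants \emph{some} three-way OCS with this guarantee needs just Lemma~\ref{lem:decouple} and Section~\ref{sec:direct}. There we show that a rule storing one bit per element achieves $\prod_i(2/3)^{k_i}(1-81/1024)^{\max(k_i-1,0)}$.

\subsection{Related Work}

The closest work is~\cite{shin}, to which the algorithm, the surrogate distribution, and the function $\eta$ are due. The two-point inequality behind our Lemma~\ref{lem:decouple} also occurs there, inside one of the modifications of the input. The lemma itself is an iteration of Chebyshev's sum inequality and a standard fact in the theory of negative association~\cite{joagdev}. The recurrence in Lemma~\ref{lem:single} follows Fahrbach et al.~\cite{fahrbach}. Concurrently with~\cite{shin}, Gao et al.~\cite{gao} obtained a two-way $0.167$-OCS, and Blanc and Charikar~\cite{blanc} obtained multi-way OCS.

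\subparagraph*{Recent related works.}
Blanc and Charikar give each element its own negatively associated sequence of priorities, and they analyze an element against fresh opponents. Their tournament rests on a coupling theorem for the increasing convex order. Farhadi and Hajiaghayi~\cite{farhadi} sharpen this approach. Huang, Patton, Yang, and Zhao~\cite{huang} recast it as a race of exponential clocks. They generate the clocks from a Poisson process and prove negative association by the van den Berg--Kesten--Reimer inequality and a limiting argument.

These works obtain much better ratios for online matching, which we do not pursue, but they concern algorithms other than that of~\cite{shin}. Section~\ref{sec:direct} follows their template. Our contribution there is the choice of priorities, namely differences of adjacent fair bits, for which these tools are unnecessary.

\section{Preliminaries}

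The input is finite and fixed in advance. A \emph{consecutive subsequence} for an element $u$, or \emph{block} for short, is a possibly empty interval in the list of timesteps whose subsets contain $u$.

\begin{definition}[Two-way $\gamma$-OCS~\cite{fahrbach}]\label{def:ocs}
Let $g(j):=2^{-j}(1-\gamma)^{\max(j-1,0)}$. An OCS for pairs is a \emph{two-way $\gamma$-OCS} if, for every element $u$ and all disjoint blocks for $u$ of lengths $j_1,\ldots,j_m$, it misses $u$ in all these blocks with probability at most $\prod_i g(j_i)$.
\end{definition}

We fix $\gamma:=(13\sqrt{13}-35)/108$, for which Fahrbach et al.~\cite{fahrbach} construct a two-way $\gamma$-OCS. (Remark~\ref{rem:two} gives another.) The function $g$ is decreasing. It is also convex on the nonnegative integers, because it is geometric for $j\ge1$ and $g(0)-2g(1)+g(2)=(1-\gamma)/4>0$.

\subparagraph*{The $1/16$-OCS of~\cite{fahrbach}.}
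Each pair draws three independent fair bits. They give its \emph{role} (sender or receiver), its \emph{mark} (one of its two elements), and its \emph{coin}. Two pairs are \emph{linked through $v$} if they are successive among the pairs containing $v$, both mark $v$, the earlier is a sender, and the later is a receiver. The links form a matching. The later end of a link through $v$ outputs $v$ if and only if the earlier end did not. Every other pair outputs the element indicated by its own coin.

Thus, given the roles and marks, each output is uniform and is decided by a single coin, and two pairs use the same coin only if they are linked.

\begin{observation}\label{obs:link}
If two linked pairs both contain $u$, exactly one of them outputs $u$.
\end{observation}

For a link through $u$ this is the definition. For a link through $v\ne u$, both pairs equal $\{u,v\}$, and exactly one outputs $v$.

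\section{Three-Way Online Correlated Selection}\label{sec:single}

\subsection{Algorithm}

Let $\A$ be the $1/16$-OCS and let $\B$ be any two-way $\gamma$-OCS, run with independent randomness. When a triple arrives, the Shin--An algorithm gives $\A$ one of its three pairs, chosen independently and uniformly. It then gives $\B$ the output of $\A$ together with the remaining element, and returns the output of $\B$.

\subsection{Overview of the Analysis}

Fix an element $u$ and a block $S$ for $u$ of length $k$. Let $X\sim\Bin(k,2/3)$ and $Z$ count the timesteps of $S$ at which $u$ is given to $\A$ and to $\B$, respectively. Then $Z$ is $k-X$ plus the number of times $\A$ outputs $u$ in $S$. In view of Definition~\ref{def:ocs}, the quantity to control is $g(Z)$.

For $0\le 2e\le x\le k$, define
\[
\psi_k(x,e):=\E\, g\bigl(k-x+e+\Bin(x-2e,\tfrac12)\bigr).
\]
Raising $e$ by one replaces a summand $\Bin(2,\frac12)$ by its mean. Since $g$ is convex,
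\begin{equation}\label{eq:mono}
\psi_k(x,e)\text{ is nonincreasing in }e.
\end{equation}
With $\alpha_x:=(15/16)^{\max(x-1,0)}$, the bound of Shin and An is
\begin{equation}\label{eq:eta}
\eta(k):=\E\bigl[\alpha_X\,\psi_k(X,0)+(1-\alpha_X)\,\psi_k(X,1)\bigr],
\end{equation}
where the second term is absent when $X\le1$. Appendix~\ref{app:eta} evaluates it in closed form.

\subsection{Bounding a Single Subsequence}

Let $\Pi$ denote the pair choices, roles, and marks of all timesteps. Let $I\in\{0,1\}$ indicate that some two of the $X$ pairs counted above are linked \emph{through $u$}.

\begin{lemma}\label{lem:single}
The variable $W:=\psi_k(X,I)$ depends only on the pair choices, roles, and marks at the timesteps of $S$. Moreover, $\E[g(Z)\mid\Pi]\le W$ and $\E W\le\eta(k)$.
\end{lemma}

\begin{proof}
Call a pair a $u$-sender or $u$-receiver if it has that role and marks $u$. The $X$ pairs form a block for $u$ in the input of $\A$. Hence $I=1$ exactly when, in the list of these $X$ pairs, a $u$-sender is immediately followed by a $u$-receiver. This proves the first claim.

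Given $\Pi$, let $e\ge I$ be the number of links, through any element, with both ends among the $X$ pairs. Each such link yields exactly one $u$ by Observation~\ref{obs:link}. The other $X-2e$ pairs use distinct coins. So $\E[g(Z)\mid\Pi]=\psi_k(X,e)\le W$ by~\eqref{eq:mono}.

Finally, let $f_x:=\Pr[I=0\mid X=x]$. Each of the $x$ pairs is, independently of the others, a $u$-sender with probability $1/4$ and a $u$-receiver with probability $1/4$. We have $f_0=f_1=1$. For $x\ge2$, the first link through $u$ joins pairs $x-1$ and $x$ exactly when these are a $u$-sender and a $u$-receiver and the first $x-2$ pairs have no such link. Hence $f_{x-1}-f_x=f_{x-2}/16\ge f_{x-1}/16$, which gives $f_x\le\alpha_x$. Now~\eqref{eq:mono} and~\eqref{eq:eta} yield $\E W\le\eta(k)$.
\end{proof}

\section{General Bound}\label{sec:general}

\begin{lemma}\label{lem:decouple}
Let $F_1,\ldots,F_m$ be nonnegative functions of finitely many independent fair bits. Suppose that each bit affects at most two of the functions and that, if it affects two, one is nondecreasing and the other is nonincreasing in that bit. Then $\E\prod_iF_i\le\prod_i\E F_i$.
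\end{lemma}

\begin{proof}
We use induction on the number of bits, the case of no bits being trivial. Let $\bar F_i$ be the average of $F_i$ over the last bit. With the other bits fixed, the average of $\prod_iF_i$ over the last bit is at most $\prod_i\bar F_i$. This is an equality if the bit affects at most one function. If it affects two, with values $a_0\le a_1$ and $b_0\ge b_1$, it follows from
\[
\frac{a_0b_0+a_1b_1}{2}-\frac{a_0+a_1}{2}\cdot\frac{b_0+b_1}{2}=\frac{(a_0-a_1)(b_0-b_1)}{4}\le0 .
\]
Averaging preserves the hypotheses, so $\E\prod_iF_i\le\E\prod_i\bar F_i\le\prod_i\E\bar F_i=\prod_i\E F_i$.
\end{proof}

\begingroup
\def\thetheorem{\ref{thm:main}}
\begin{theorem}[restated]
Let $S_1,\ldots,S_m$ be disjoint blocks for $u$ of lengths $k_1,\ldots,k_m$. The Shin--An algorithm misses $u$ in all of them with probability at most $\prod_i\eta(k_i)$.
\end{theorem}
\addtocounter{theorem}{-1}
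\endgroup

\begin{proof}
Let $Z_i$ and $W_i$ be the variables of Section~\ref{sec:single} for $S_i$. The input of $\B$ is independent of the randomness of $\B$, and the $S_i$ induce in it disjoint blocks for $u$ of lengths $Z_i$. By Definition~\ref{def:ocs}, the probability in question is at most $\E\prod_ig(Z_i)$.

Given $\Pi$, the $Z_i$ are functions of the coins of $\A$, and each coin affects at most two of them. A coin that affects two decides a link whose ends both contain $u$. By Observation~\ref{obs:link}, flipping it raises one of the two counts and lowers the other. Since $g$ is decreasing, Lemma~\ref{lem:decouple} applies to the functions $g(Z_i)$. Together with Lemma~\ref{lem:single}, it gives
\[
\E\prod_i g(Z_i)\;\le\;\E\prod_i\E[g(Z_i)\mid\Pi]\;\le\;\E\prod_iW_i\;=\;\prod_i\E W_i\;\le\;\prod_i\eta(k_i).
\]
The equality holds because the $W_i$ depend on the random choices of disjoint sets of timesteps.
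\end{proof}

The simplified form follows from the numerical estimate in Lemma~\ref{lem:numeric}.

\section{A Direct Construction}\label{sec:direct}

Give every element $v$ independent fair bits $b_{v,0},b_{v,1},\ldots$, drawn as they are needed. The \emph{score} of $v$ at its $j$-th appearance is $b_{v,j}-b_{v,j-1}$. The \emph{score rule} picks an element of highest score from each triple, breaking ties uniformly with fresh randomness.

\begin{theorem}\label{thm:direct}
Given disjoint blocks for $u$ of lengths $k_1,\ldots,k_m$, the score rule misses $u$ in all of them with probability at most $\prod_i(2/3)^{k_i}(1-81/1024)^{\max(k_i-1,0)}$.
\end{theorem}

\begin{proof}
For a timestep $t$ in the blocks, let $L_t$ be the probability that $u$ is not picked at $t$, given all the bits. We must bound $\E\prod_tL_t$.

First fix the bits of $u$, and let $s_t$ be its score at $t$. Each $L_t$ is nondecreasing in the scores of the two opponents. A bit of an opponent enters at most two scores, at different timesteps and with opposite signs. By Lemma~\ref{lem:decouple}, the conditional expectation of $\prod_tL_t$ is at most $\prod_t\ell(s_t)$, where $\ell(s)$ is the probability that score $s$ loses against two independent scores. Scores equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. If an opponent is below $s$ with probability $a$ and ties with probability $p$, then $\ell(s)=1-a^2-ap-p^2/3$. Thus
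\[
\ell(-1)=\tfrac{47}{48},\qquad \ell(0)=\tfrac{35}{48},\qquad \ell(1)=\tfrac{11}{48}.
\]

Now average over the bits of $u$, grouping the factors $\ell(s_t)$ by block. A bit shared by two blocks enters one score in each, with opposite signs. As $\ell$ is decreasing, Lemma~\ref{lem:decouple} bounds the expectation by $\prod_iF(k_i)$, where
\[
F(k):=\E\prod_{j=1}^k\ell(b_{u,j}-b_{u,j-1})=\tfrac12\,\mathbf 1^{\top}M^k\mathbf 1,
\qquad M:=\frac1{96}\begin{pmatrix}35&11\\47&35\end{pmatrix}.
\]
We have $F(0)=1$ and $F(1)=2/3$. For $k\ge2$, the Cayley--Hamilton theorem gives $F(k)=\frac{35}{48}F(k-1)-\frac{59}{768}F(k-2)$. Inductively $F(k-1)\le\frac23F(k-2)$, and so
\[
F(k)\le\left(\tfrac{35}{48}-\tfrac{59}{512}\right)F(k-1)=\tfrac23\left(1-\tfrac{81}{1024}\right)F(k-1).\qedhere
\]
\end{proof}

Since $1-81/1024<(1-\delta_1)(1-\delta_2)$, this improves on the bound in Theorem~\ref{thm:main}. Since $\frac23(1-\frac{81}{1024})<0.62$, it is also at most $\prod_i\eta(k_i)$, by Lemma~\ref{lem:numeric}.

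\begin{remark}\label{rem:two}
For pairs, the same proof has $(\ell(-1),\ell(0),\ell(1))=(\frac78,\frac12,\frac18)$, $F(1)=\frac12$, and $F(k)=\frac12F(k-1)-\frac9{256}F(k-2)\le\frac12(1-\frac9{64})F(k-1)$. So the score rule on pairs is a two-way $\frac9{64}$-OCS. As $\frac9{64}>\gamma$, it can serve as $\B$.
\end{remark}

\appendix

\section{Calculating \texorpdfstring{$\eta(k)$}{eta(k)}}\label{app:eta}

By~\eqref{eq:eta}, $\eta(k)=\E g(Z^*)$ for $Z^*:=k-X+J+\Bin(X-2J,\frac12)$, where, given $X$, the variable $J$ is $0$ with probability $\alpha_X$ and $1$ otherwise. Put $\beta:=15/16$, $h:=(1+z)/2$, and $\lambda:=z/h^2$. Since $\alpha_x=\beta^{x-1}$ for $x\ge1$ and $\alpha_0=1$, the binomial theorem gives
\begin{align*}
G(z):=\E z^{Z^*}&=\E\Bigl[z^{k-X}h^X\bigl(\lambda+(1-\lambda)\alpha_X\bigr)\Bigr]\\
&=\lambda\Bigl(\frac{z+2h}3\Bigr)^k+\frac{1-\lambda}{\beta}\left[\Bigl(\frac{z+2\beta h}3\Bigr)^k-(1-\beta)\Bigl(\frac z3\Bigr)^k\right].
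\end{align*}
With $q:=(1-\gamma)/2$ and $0^0=1$, we have $g(j)=(q^j-\gamma\,0^j)/(1-\gamma)$. Hence $\eta(k)=(G(q)-\gamma G(0))/(1-\gamma)$. For $k\ge1$, this is the formula of~\cite{shin}:
\begin{equation}\label{eq:closed}
\eta(k)=c_1t_1^k+c_2t_2^k-c_3t_3^k-c_4t_4^k,
\end{equation}
where
\begin{gather*}
c_1=\frac{8}{(3-\gamma)^2},\quad c_2=\frac{(1+\gamma)^2}{\beta(1-\gamma)(3-\gamma)^2},\quad c_3=\frac{c_2}{16},\quad c_4=\frac{\gamma}{\beta(1-\gamma)},\\
t_1=\frac{2-\gamma}{3},\quad t_2=\frac{61-31\gamma}{96},\quad t_3=\frac{1-\gamma}{6},\quad t_4=\frac5{16}.
\end{gather*}

\begin{lemma}\label{lem:numeric}
Let $U(k):=(2/3)^k(1-\delta_1)^{\max(k-1,0)}(1-\delta_2)^{\max(k-2,0)}$. Then $\eta(k)\le U(k)$ for $k\ge0$, and $\eta(k)\ge\frac23\cdot0.62^{k-1}$ for $k\ge1$.
\end{lemma}

\begin{proof}
From $0.10992746<\gamma<0.10992747$ we get $0.9577<c_1<0.9578$, $c_2<0.1768$, $0.63<t_1<0.63003$, and $0.599<t_2<0.6$.

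We have $\eta(0)=1=U(0)$ and $\eta(1)=2/3=U(1)$. For $k=2$ and $k=3$, the distribution of $Z^*$ is $(15,66,63)/144$ and $(225,1519,3199,1969)/6912$, respectively. Therefore
\begin{align*}
\tfrac94\,\eta(2)&=\frac{255-63\gamma}{256}<0.96904129<1-\delta_1,\\
\tfrac{27}8\,\eta(3)&=\frac{16243-10336\gamma+1969\gamma^2}{16384}<0.92349752<(1-\delta_1)^2(1-\delta_2).
\end{align*}
Next, $c_1t_1^4+c_2t_2^4<0.17383<U(4)$. Each further increment of $k$ multiplies $U(k)$ by $\frac23(1-\delta_1)(1-\delta_2)>0.635>t_1>t_2$. So $\eta(k)\le c_1t_1^k+c_2t_2^k\le U(k)$ for all $k\ge4$.

For the lower bound, $\eta(1)=2/3$, and for $k\ge1$,~\eqref{eq:closed} gives
\[
\eta(k+1)-0.62\,\eta(k)\ge c_1(t_1-0.62)\,t_1^k-c_2(0.62-t_2)\,t_2^k\ge0.009\,t_1^k-0.004\,t_2^k>0.\qedhere
\]
\end{proof}

\end{document}
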